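# Ancient Kähler-Ricci flows with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a noncollapsed Type I ancient Kähler-Ricci flow with nonnegative Ricci curvature is the product of a flow on a Fano manifold and a flat $\mathbb C^k$. The Type I assumption can be replaced by the trace Harnack inequality together with $|Rm|\le C\mathcal R$. In particular, these flows are compact if their Ricci curvature is positive at one point. As an application of the method, we show that a Type I singularity on a compact Kähler manifold either collapses the fibres of a smooth Fano fibration or has Ricci curvature tending to $-\infty$ at the Type I rate.

## §0 Introduction

Singularities of the Kähler-Ricci flow
$$\frac{\partial}{\partial t}g=-2\,\mathrm{Ric}\tag{0.1}$$
are modelled on ancient solutions which are *$\kappa$-noncollapsed*: whenever $|Rm|\le r^{-2}$ on a ball of radius $r$, the ball has volume at least $\kappa r^{2m}$. Here $m$ is the complex dimension. We write $\mathcal R$, $\omega$ and $\rho$ for the scalar curvature, the Kähler form and the Ricci form. Manifolds are connected, and a point counts as a Fano manifold.

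These solutions are understood when the *bisectional* curvature is nonnegative. Ni [N] classified the gradient shrinking solitons, and showed that non-flat ancient solutions of bounded curvature have less than Euclidean volume growth. Deng and Zhu [DZ] showed that noncollapsed steady solitons are flat. Y. Li [Li] then classified the noncollapsed ancient solutions, which are products of a compact factor and $\mathbb C^k$.

For shrinking solitons, the hypothesis was recently weakened to *Ricci* curvature by Xu and Zhang [XZ]. Shi and Xu [SX, Theorem 1.6] gave a second proof.

**Theorem 1 (Xu-Zhang).** *A complete gradient shrinking Kähler-Ricci soliton with $\mathrm{Ric}\ge0$ is holomorphically isometric to $N\times\mathbb C^k$, where $N$ is a compact shrinking Kähler-Ricci soliton.*

It is natural to ask whether self-similarity is needed.

**Question.** *Does a noncollapsed ancient Kähler-Ricci flow with $\mathrm{Ric}\ge0$ split into a compact factor and a static one? Must it be compact if $\mathrm{Ric}>0$?*

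Both proofs of Theorem 1 use the soliton vector field. Moreover, a splitting of the blow-down need not give a splitting of the flow, since a manifold with $\mathrm{Ric}\ge 0$ can contain lines at infinity without containing one itself. Ancient Ricci flows with $\mathrm{Ric}\ge0$ are studied in [DWZ], where compactness is approached under a pinching assumption. Our main result answers the question, without pinching, in the two standard settings where the blow-down is smooth.

**Theorem 2.** *Let $(M^m,g(t))$, $t\le0$, be a complete $\kappa$-noncollapsed solution to (0.1) with bounded curvature and $\mathrm{Ric}\ge0$. Assume one of the following.*

*(a) The solution is of Type I: $|Rm|\le C/(1+|t|)$.*

*(b) $|Rm|\le C\mathcal R$, and for every vector $V$,*
$$\mathcal R_t+2\langle\nabla\mathcal R,V\rangle+2\,\mathrm{Ric}(V,V)\ge0.\tag{0.2}$$

*Then a time-independent biholomorphism identifies $(M,g(t))$ with $(X,h(t))\times\mathbb C^k$, where $h(t)$ is an ancient solution on a compact Fano manifold $X$. Moreover, (b) implies (a).*

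**Corollary 1.** *If, in addition, the Ricci curvature is positive at one point, then $M$ is compact.*

By Cao's Harnack inequality [C], condition (b) holds when the bisectional curvature is bounded and nonnegative. So Theorem 2 contains the splitting of such solutions in [Li].

The main observation is that a holomorphic function is harmonic for all the metrics $g(t)$ at once. Its gradient cannot decrease in time because $\mathrm{Ric}\ge0$. If the function is almost linear at an early time, an elliptic estimate shows that its gradient can hardly increase either.

The same tools apply at finite time singularities. Z. Zhang [Z] showed, without a Type I assumption, that a lower Ricci bound up to the singular time forces the volume to tend to zero. In the Type I case we determine how the collapse occurs. No projectivity is assumed.

**Theorem 3.** *Let $g(t)$, $0\le t<T<\infty$, be a maximal solution to (0.1) on a compact Kähler manifold $M^m$, with $|Rm|\le C/(T-t)$. Let $\lambda(t)$ be the minimum of the Ricci curvature at time $t$.*

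*(i) If $\limsup_{t\to T}(T-t)\lambda(t)\ge0$, there is a holomorphic submersion $\pi:M\to Y$ onto a compact complex manifold with $\dim Y<m$. Its fibres are Fano, and the class $\lim_{t\to T}[\omega(t)]$ vanishes on them.*

*(ii) If $\lambda(t)$ is bounded below, then $(M,g(t))$ converges in the Gromov-Hausdorff sense to $Y$ with a continuous Kähler metric.*

**Corollary 2.** *At a Type I singularity with no such fibration, $\lambda(t)\le-c/(T-t)$ for some $c>0$ and all $t$ near $T$.*

Theorem 1 is an input to both proofs. We do not settle the Question for solutions whose blow-down is singular.

## §1 Proof of Theorem 2

We call $(M_i,g_i,J_i,p_i)$ a *model sequence* if these are complete Kähler manifolds converging smoothly, in the pointed sense, to $N\times\mathbb C^k$ with $N$ a compact shrinking Kähler-Ricci soliton. We use the convergence to regard $g_i$ and $J_i$ as tensors on larger and larger subsets of $N\times\mathbb C^k$, with $p_i\in N\times\{0\}$. Let $z$ be the projection to $\mathbb C^k$, and let $B_A\subset\mathbb C^k$ be the ball of radius $A$. Since $N$ is Fano, $H^{0,1}(N)=0$.

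The first result is a form of Kodaira's stability theorem [Ko]. We give a proof because the $J_i$ are not given as a family. Persistence of holomorphic spheres was used in a similar way for flows on surfaces in [CCD].

**Proposition 1.1.** *Given a model sequence and $A>0$, for large $i$ there are $J_i$-holomorphic maps $u_i:N\times B_A\to\mathbb C^k$ with $u_i\to z$ smoothly.*

*Proof.* We first deform the submanifolds $N\times\{a\}$, $a\in B_{A+3}$. All convergence below is uniform in $a$.

Let $P_i$ be the projection onto the $(1,0)$-forms of $J_i$. These forms are spanned by the $P_i\,dz^\mu$ and the bundle $E_i=P_i(\Lambda^{1,0}N)$. Let $F:N\to\mathbb C^k$ be $C^{2,1/2}$-close to a constant, and let $\iota$ be the embedding of its graph. Then $\iota^*E_i$ is the bundle of $(1,0)$-forms of an almost complex structure $j$ on $N$, close to the given structure $J_N$. There are unique forms $\sigma^\mu\in\Lambda^{1,0}N$ such that
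$$\theta^\mu=P_i(dz^\mu-\sigma^\mu)$$
pulls back to a form $\eta^\mu=\iota^*\theta^\mu$ of type $(0,1)$ for $j$. If $\eta=0$, the $(1,0)$-forms of $J_i$ restrict to the graph with rank $\dim_{\mathbb C}N$, so the graph is a complex submanifold.

Let $\eta_0$ be the $(0,1)$-part of $\eta$ with respect to $J_N$. The operator $F\mapsto\bar\partial^*\eta_0$ takes values in the $C^{0,1/2}$ maps of mean zero. As $i\to\infty$, it converges together with its derivatives to $F\mapsto\bar\partial^*\bar\partial F$. The implicit function theorem therefore gives maps $F_{i,a}$ of mean $a$ with
$$\bar\partial^*\eta_0=0.\tag{1.1}$$
By Schauder estimates, $F_{i,a}(y)-a\to0$ smoothly in $(y,a)$. Consequently $j\to J_N$, $\sigma^\mu\to0$ and $d\theta^\mu\to0$ smoothly.

We claim that $\eta=0$. Since $J_i$ is integrable, $d\theta^\mu$ has no $(0,2)$-part. Hence, modulo terms with a factor in $E_i$,
$$d\theta^\mu=\sum_\nu\beta^\mu_\nu\wedge\theta^\nu,\qquad \beta^\mu_\nu\to0.$$
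Pulling back and taking $(0,2)$-parts with respect to $j$ gives $|(d\eta)^{0,2}|\le o(1)|\eta|$. Also $\eta=\eta_0+S_i\eta_0$ for bundle maps $S_i$ tending smoothly to zero. Thus
$$\|\bar\partial\eta_0\|_{L^2}\le o(1)\|\eta_0\|_{W^{1,2}}.$$
On the other hand, (1.1) and $H^{0,1}(N)=0$ give $\|\eta_0\|_{W^{1,2}}\le C\|\bar\partial\eta_0\|_{L^2}$. This proves the claim for large $i$.

The map $(y,a)\mapsto(y,F_{i,a}(y))$ converges to the identity. The second component $w_i$ of its inverse is a smooth submersion whose fibres are our complex graphs, and $w_i\to z$.

Differentiating the family of graphs in $a$ gives a real $2k$-dimensional space of holomorphic sections of the normal bundle of each graph. The derivatives in $\mathrm{Re}\,a^1,\dots,\mathrm{Re}\,a^k$ form a complex frame of this bundle. Since the graph is compact and connected, every holomorphic section is a constant combination of this frame. So our $2k$-dimensional space consists of all holomorphic sections, and is $J_i$-invariant.

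It follows that $J_i$ descends to an almost complex structure $I_i$ on $B_{A+2}$. It is integrable because $w_i$ is a pseudoholomorphic submersion from a complex manifold, and it converges smoothly to the standard structure.

For large $i$ the function $|a|^2$ is uniformly strictly plurisubharmonic for $I_i$. Hörmander's estimate on $B_{A+1}$ solves $\bar\partial_{I_i}\phi_i=\bar\partial_{I_i}a$ with $\|\phi_i\|_{L^2}\to0$. Interior estimates give $\phi_i\to0$ smoothly on compact subsets. We take $u_i=(a-\phi_i)\circ w_i$. ∎

Let $f$ be the soliton potential of $N\times\mathbb C^k$, with $\mathrm{Ric}+\nabla^2f=g/2$. Using $J_i$ to define $\partial\bar\partial$, we have
$$\chi_i:=\omega_i-2\rho_i-2\sqrt{-1}\,\partial\bar\partial f\longrightarrow0\tag{1.2}$$
smoothly on compact sets.

**Corollary 1.1.** *Let $A\ge 2$ and let $i$ be large. Over $B_{A-1}$, the map $u_i$ is a proper submersion whose fibres are Fano manifolds with trivial normal bundle. Every compact connected $J_i$-complex submanifold of $N\times B_A$ lies in a fibre of $u_i$.*

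*Proof.* The fibres over $B_{A-1}$ are graphs over $N$, because $u_i$ is $C^1$-close to $z$. Their first Chern class is the restriction of $c_1(M_i)$, which is positive by (1.2). The last assertion is the maximum principle. ∎

In particular, the fibre through $p_i$ is the same for any two values of $A$, once $i$ is large. We denote it by $F_i$.

Next we show that a harmonic function which is $1$-Lipschitz on a large scale is almost $1$-Lipschitz on every scale. The sharp gradient bound for splitting maps in [CN] is of the same nature.

**Lemma 1.1.** *For every $n\ge2$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $(M^n,g)$ be a complete Riemannian manifold with $\mathrm{Ric}\ge-\delta L^{-2}$. Let $v$ be harmonic on $B(x,L)$, and suppose that*
$$|v(y)-v(y')|\le d(y,y')+\delta L\qquad\text{for all }y,y'\in B(x,L).$$
*Then $|\nabla v|(x)\le1+\epsilon$.*

*Proof.* Rescale so that $L=1$, and assume $\delta\le1/16$. The constants $C$ depend only on $n$. The Cheng-Yau estimate gives $|\nabla v|\le C$ on $B(x,\frac34)$. Integrating the Bochner formula against the square of a Lipschitz cutoff and using volume comparison, we obtain
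$$\int_{B(x,1/2)}|\nabla^2v|\le C\,\mathrm{Vol}\,B(x,\tfrac14).\tag{1.3}$$

Let $w$ be a unit vector at a point of $B(x,\frac14)$, with geodesic $\gamma_w$. Put $s=\sqrt\delta$. Taylor's formula and the hypothesis give
$$(dv(w)-1)_+\le\frac\delta s+\int_0^s|\nabla^2v|(\gamma_w(r))\,dr.\tag{1.4}$$
Let $\Phi(b)$ be the average of $(b\,\xi_1-1)_+$ over $\xi\in S^{n-1}$. This function is convex, nondecreasing, $1$-Lipschitz, and positive for $b>1$. Integrate (1.4) over the unit sphere bundle of $B(x,\frac14)$. Since the geodesic flow preserves the Liouville measure, (1.3) yields
$$\int_{B(x,1/4)}\Phi(|\nabla v|)\le C\sqrt\delta\;\mathrm{Vol}\,B(x,\tfrac14).$$

By the Bochner formula, $\Delta|\nabla v|\ge-\delta|\nabla v|$ weakly. Hence $\Psi=\Phi(|\nabla v|)+\delta$ satisfies $\Delta\Psi\ge-C\delta\ge-C\Psi$ on $B(x,\frac34)$. The mean value inequality for nonnegative subsolutions (see [L]) gives $\Psi(x)\le C\sqrt\delta$. For small $\delta$ this is less than $\Phi(1+\epsilon)$. ∎

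We recall the distance estimate of Hamilton and Perelman ([H, §17], [P, Lemma 8.3]). On a complete Ricci flow, an upper bound $\mathrm{Ric}\le K$ with $K>0$ implies $\frac{d}{dt}d_t\ge-C(m)\sqrt K$. So if $\mathrm{Ric}\le\Lambda/|t|$, there is $D=D(m,\Lambda)>0$ with
$$d_{-\tau}\le d_t+D\sqrt\tau\qquad(-\tau\le t<0).\tag{1.5}$$

**Proposition 1.2.** *Let $(M_i,g_i(t))$, $-1\le t<0$, be complete solutions to (0.1) with*
$$-\delta_i\le\mathrm{Ric}\le\Lambda/|t|,\qquad 0\le\delta_i\to0.$$
*Suppose that $(M_i,g_i(-1),p_i)$ is a model sequence, and fix $\epsilon,r>0$. For $A$ large, and then $i$ large, the maps of Proposition 1.1 satisfy*
$$1-\epsilon\le\big|\nabla\,\mathrm{Re}(\xi\cdot u_i)\big|_{g_i(t)}\le1+\epsilon\quad\text{on }B_{g_i(-1)}(p_i,r)\tag{1.6}$$
*for all $t\in[-1,0)$ and all unit vectors $\xi\in\mathbb C^k$.*

*Proof.* Let $\delta$ be the constant of Lemma 1.1 for $\epsilon/2$, and put $L=D/\delta$. Choose $A$ so that the domain of $u_i$ contains $B_{g_i(-1)}(p_i,r+3L+3D)$. On this ball the function $v=\mathrm{Re}(\xi\cdot u_i)$ satisfies $\big||\nabla v|_{g_i(-1)}-1\big|\le\epsilon_i$, with $\epsilon_i\to0$ independent of $\xi$.

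The lower bound in (1.6) follows from $g_i(t)\le e^{2\delta_i}g_i(-1)$.

For the upper bound, fix $t$ and $x\in B_{g_i(-1)}(p_i,r)$. By (1.5),
$$B_{g_i(t)}(x,L)\subset B_{g_i(-1)}(x,L+D).$$
Minimal $g_i(-1)$-geodesics between points $y,y'$ of this set stay where the gradient bound holds. Therefore
$$|v(y)-v(y')|\le(1+\epsilon_i)\,d_{-1}(y,y')\le(1+\epsilon_i)\big(d_t(y,y')+\delta L\big).$$
The function $v$ is pluriharmonic, so it is harmonic for $g_i(t)$. Once $\delta_iL^2\le\delta$, Lemma 1.1 applies to $v/(1+\epsilon_i)$ and gives the result. ∎

We use two known blow-down theorems. Let $(M,g(t))$ be as in Theorem 2, let $\tau_i\to\infty$, and put $g_i(t)=\tau_i^{-1}g(\tau_it)$.

* Under (a), for any fixed $p$, a subsequence of $(M,g_i(-1),p)$ converges smoothly to a complete gradient shrinking soliton. This is due to Naber [Na].
* Under (b), if the solution is not flat, there are points $p_i$ such that a subsequence of $(M,g_i(-1),p_i)$ converges smoothly to a complete *non-flat* gradient shrinking soliton. This is Perelman's theorem [P, 11.2]. Its proof uses the curvature assumption only through $\mathrm{Ric}\ge0$, $|Rm|\le C\mathcal R$ and (0.2). See [MZ] for this generality and [N, §1] for the Kähler setting.

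In both cases the parallel complex structures converge along a subsequence, and the limit has $\mathrm{Ric}\ge0$. By Theorem 1 we obtain a model sequence.

*Proof of Theorem 2. Case (a).* By (1.5), each compact subset of $M$ lies in $B_{g_i(-1)}(p,D+1)$ for large $i$. Apply Proposition 1.2 with $r=D+1$ and $\epsilon\to0$, passing to a diagonal subsequence. The holomorphic maps
$$U_i=\sqrt{\tau_i}\,\big(u_i-u_i(p)\big)$$
satisfy (1.6) with respect to the unscaled metrics. A subsequence converges to a holomorphic map $U:M\to\mathbb C^k$ with
$$|\nabla\,\mathrm{Re}(\xi\cdot U)|_{g(t)}\equiv|\xi|\qquad\text{for all }t\le0,\ \xi\in\mathbb C^k.$$

By polarization, the $2k$ real components $v$ of $U$ have orthonormal gradients. The Bochner formula gives
$$0=|\nabla^2v|^2+\mathrm{Ric}(\nabla v,\nabla v),$$
so these gradients are parallel. They do not depend on time, since $\partial_t\nabla v=2\,\mathrm{Ric}(\nabla v)=0$. Their span is $J$-invariant. Their flows therefore give a time-independent holomorphic isometry
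$$(M,g(t))\cong(X,h(t))\times\mathbb C^k,\qquad X=U^{-1}(0).$$

It remains to identify $X$. Fix a large $i$. The Fano manifold $F_i$ contains $p$ and has dimension $m-k$. Since $U$ is constant on it, $F_i$ is open and closed in the connected manifold $X$. Hence $X=F_i$.

*Case (b).* We show that (a) holds. As in [Li], this is done by excluding an eternal limit.

Suppose that $\sup|t|\mathcal R=\infty$. We use Hamilton's point selection [H, §16]. Let $T_i\to-\infty$, and let $S_i$ be the supremum of $|t|(t-T_i)\mathcal R(x,t)$ over $M\times[T_i,0]$. Then $S_i/|T_i|\to\infty$. Choose $(x_i,t_i)$ where this function is at least $S_i/2$, and set
$$Q_i=\mathcal R(x_i,t_i),\qquad \ell_i=\tfrac12\min\{|t_i|,\,t_i-T_i\}.$$
We have $Q_i\ell_i\to\infty$, and $\mathcal R\le8Q_i$ whenever $|t-t_i|\le\ell_i$.

Rescale by $Q_i$ about $(x_i,t_i)$. By $|Rm|\le C\mathcal R$ and noncollapsing, a subsequence converges to a complete non-flat solution $(M',g'(t))$, defined for all $t\in\mathbb R$. It has bounded curvature and nonnegative Ricci curvature, is noncollapsed, and satisfies (b).

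The blow-down of $M'$ is non-flat, so its compact factor has dimension $d\ge1$. Corollary 1.1 gives a compact complex submanifold $F\subset M'$ of dimension $d$ on which $c_1(M')$ is positive. For a fixed Kähler form $\omega_F$ on $F$,
$$\frac d{dt}\int_F\omega'(t)\wedge\omega_F^{d-1}=-4\pi\int_Fc_1(M')\wedge\omega_F^{d-1}$$
is a negative constant. But the integral on the left is positive for all $t\in\mathbb R$. This contradiction proves (a). ∎

Corollary 1 follows, since the Ricci curvature vanishes along $\mathbb C^k$.

**Remark 1.1.** The sign of the Ricci curvature cannot be dropped. The noncompact shrinking solitons of [FIK] are noncollapsed and of Type I, and they do not split. Without (a) or (b), the conclusion must allow a non-flat Ricci-flat factor, as the Eguchi-Hanson metric shows.

## §2 Applications to finite time singularities

Let $g(t)$ be as in Theorem 3, and put $\alpha=\lim_{t\to T}[\omega(t)]$. Then
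$$[\omega(t)]=\alpha+2(T-t)[\rho].\tag{2.1}$$
We call a compact connected complex submanifold *null* if $\alpha$ restricts to zero in its real cohomology.

We use the following theorem of Enders, Müller and Topping [EMT]. For every $x\in M$ and $\tau_i\to0$, a subsequence of $(M,\tau_i^{-1}g(T-\tau_i),x)$ converges smoothly to a complete gradient shrinking soliton. The limit is non-flat when $x$ is a singular point. Such points exist because $M$ is compact.

*Proof of Theorem 3. Part (i).* Choose $\tau_i\downarrow0$ with $\liminf\tau_i\lambda(T-\tau_i)\ge0$, and put $g_i=\tau_i^{-1}g(T-\tau_i)$. Fix $x\in M$. By Theorem 1, a subsequence of $(M,g_i,x)$ is a model sequence, with limit $N\times\mathbb C^k$. Let $d=m-k$, and let $F_i$ be the fibre through $x$.

**Claim.** *Given $V>0$, there are $A$ and $i_0$ with the following property. If $i\ge i_0$, every compact connected complex submanifold $Z$ which meets $B_{g_i}(x,1)$ and has $\mathrm{Vol}_{g_i}Z\le V$ lies in a fibre of $u_i$ over $B_{A-1}$.*

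Indeed, the $g_i$ have uniformly bounded curvature. Their injectivity radii are uniformly positive by Perelman's noncollapsing theorem. Since $Z$ is minimal, the monotonicity formula gives it a definite volume in each unit ball centred on it. Thus $Z\subset B_{g_i}(x,C(V))$, and Corollary 1.1 proves the claim.

We first show that $F_i$ is eventually independent of $i$. By (1.2) and (2.1), the form $\chi_j$ represents $\tau_j^{-1}\alpha$ on $F_j$. So for $j>i$ the class $[\omega_i]$ is represented on $F_j$ by
$$\omega_j-(1-\tau_j/\tau_i)\chi_j.$$
The volume of a complex submanifold depends only on the Kähler class. Hence $\mathrm{Vol}_{g_i}F_j\le2\,\mathrm{Vol}\,N$ for all $j>i$, once $i$ is large. The claim gives $F_j\subset F_i$, and the two are equal by dimension. Call this submanifold $F_x$.

The submanifold $F_x$ is null. This is clear if $d=0$. Otherwise choose a Kähler form $\omega_F$ on $F_x$ in the class $2[\rho]$. Then
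$$\int_{F_x}\omega(T-\tau_j)\wedge\omega_F^{d-1}=\tau_j\int_{F_x}\omega_j\wedge(\omega_j-\chi_j)^{d-1}\longrightarrow0.$$
The positive forms $\omega(T-\tau_j)|_{F_x}$ thus tend to zero in mass, and $\alpha|_{F_x}=0$.

By (2.1), the $g_i$-volume of a null submanifold does not depend on $i$. The claim therefore shows that $F_x$ contains every null submanifold through $x$. In particular $F_x$ does not depend on the choices made, and the sets $F_y$, $y\in M$, partition $M$.

Each $F_y$ is Fano with trivial normal bundle. If its dimension is $e$, then
$$\mathrm{Vol}_{g_i}F_y=\frac{(4\pi)^e}{e!}\,c_1(F_y)^e.$$
This is at most a constant $V(m)$, by the boundedness of Fano manifolds [KMM]. Apply the claim with $V=V(m)$, and fix a large $i$. For $y\in B_{g_i}(x,1)$, the submanifold $F_y$ lies in the fibre of $u_i$ through $y$. That fibre is isotopic to $F_x$, hence null, hence equal to $F_y$.

Thus near each of its members, the partition consists of the fibres of a proper holomorphic submersion. The quotient $Y$ is Hausdorff, since each fibre has a basis of saturated neighbourhoods. The maps $u_i$ give holomorphic charts on $Y$, and $\pi:M\to Y$ is a submersion. At a singular point $N$ has positive dimension, so $\dim Y<m$.

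*Part (ii).* If $\mathrm{Ric}\ge-K$, Proposition 1.2 applies to the flows $\tau_i^{-1}g(T+\tau_it)$, with $\delta_i=K\tau_i$. Let $G(t)$ be the quotient metric induced by $g(t)$ on $\pi^*TY$. Its dual assigns to a covector $\zeta$ on $Y$ the norm $|\pi^*\zeta|_{g(t)}$.

Fix $x$ and $\epsilon>0$, and take $r>\mathrm{diam}\,N+1$ in (1.6). We obtain a neighbourhood $W$ of $\pi(x)$ and a flat metric on $W$ whose norm agrees with that of $G(t)$ up to a factor $1+O(\epsilon)$. This holds on all of $\pi^{-1}(W)$, for all $t$ near $T$. By compactness, $G(t)$ converges uniformly to the pullback of a continuous Hermitian metric $g_Y$.

The closed form
$$\frac{\pi_*\,\omega(t)^{d+1}}{(d+1)\int_{F_x}\omega(t)^d}$$
is the fibre average of the fundamental form of $G(t)$. So it converges uniformly to the fundamental form of $g_Y$. The latter is therefore closed as a current, that is, $g_Y$ is Kähler.

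At time $T-\tau_i$, the fibres near $F_x$ have diameter at most $(\mathrm{diam}\,N+1)\sqrt{\tau_i}$. Afterwards lengths grow by at most a factor $e^{KT}$. By compactness, the fibre diameters tend to zero uniformly. Finally, $\pi$ is $(1+o(1))$-Lipschitz, and every path in $Y$ has a horizontal lift which is longer by at most a factor $1+o(1)$. Hence $\pi$ is an $o(1)$-Gromov-Hausdorff approximation as $t\to T$. ∎

Corollary 2 is the contrapositive of part (i).
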